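\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}

\title{Distance and routing labeling schemes for hereditary classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distance labeling scheme assigns strings to the vertices of a graph so that the distance $d$ between two vertices can be computed, or estimated, from their two strings. A routing labeling scheme returns instead the next edge of a short route. A basic problem is to determine which classes of graphs have such schemes with labels of polylogarithmic length. We solve this problem for all hereditary classes and all guarantees $\alpha d+r$ with $\alpha+r\ge 3$. For $\alpha=1$, such labels exist if and only if the grids that occur as induced minors of $n$-vertex members of the class have polylogarithmic size. For $\alpha>1$, the same holds with subdivided cliques in place of grids. The answer is the same for distances and for routing, and the threshold $3$ is sharp. For classes closed under subgraphs we treat every guarantee. In particular, such a class has exact polylogarithmic labels if and only if it has polylogarithmic treewidth.
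\end{abstract}

\maketitle

\section{Introduction}

A labeling scheme replaces the global description of a network by short strings attached to its nodes, so that a question about two nodes can be answered from their two strings. For distances, the model case is Peleg's scheme for trees \cite{Peleg}, with labels of $O(\log^2n)$ bits. On the other hand, planar graphs and graphs of bounded degree already need labels of polynomial length \cite{GPPR}. Classes with polylogarithmic labels, exact or approximate, have been found one at a time. Chepoi, Labourel, and Ratel \cite{CLR}, who added the cube-free median graphs to the list, single out the search for such classes as an important problem and ask how far Peleg's scheme can be taken.

In this paper we answer this question for \emph{hereditary} classes, i.e., classes closed under induced subgraphs. An \emph{$(\alpha,r)$-scheme} returns, for two vertices at distance $d$, an estimate or a route whose length is between $d$ and $\alpha d+r$. An \emph{$(\alpha,r)$-cover} of a graph is a family of spanning forests such that any two vertices at distance $d$ are at distance at most $\alpha d+r$ in one of the forests. Running Peleg's scheme on each forest turns a cover into a scheme. We show that, up to a polynomial, no other method does better.

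Two parameters govern the answer. Let $\gamma(G)$ be the largest $k$ such that the $k\times k$ grid is an induced minor of $G$. Let $\kappa(G)$ be the largest $h$ such that the complete graph $K_h$ with every edge subdivided once is an induced minor of $G$. For a class $\cC$, let $\gamma_\cC(n)$ and $\kappa_\cC(n)$ be their maxima over the members of $\cC$ with at most $n$ vertices.

The proof goes as follows. For the upper bounds, we fix a geodesic for each pair of vertices and look at which geodesics touch. A separator theorem shows that half of the geodesics can be placed in mutually non-touching groups, inside each of which many pairs touch. In every group we find a vertex close to many geodesics and grow a shortest-path tree from it. For $\alpha>1$ such a vertex is found by averaging. For $\alpha=1$ we prove a fractional Helly theorem for geodesics in graphs without a large induced grid minor.

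For the lower bounds, we are given an induced minor whose branch sets have arbitrary sizes and shapes, while distances are very sensitive to lengths. We show that deleting vertices is enough to regain control of the lengths. In a subdivided clique, we use the short parts as vertices and the long parts as edges of a graph of large girth. In a grid, we find many columns of comparable length and wind paths through them to simulate prescribed edge weights. The main result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a hereditary class and let $\alpha\ge1$, $r\ge0$ be constants with $\alpha+r\ge3$. Set $\pi=\gamma_\cC$ if $\alpha=1$ and $\pi=\kappa_\cC$ if $\alpha>1$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cC$ has an $(\alpha,r)$-distance labeling scheme of polylogarithmic length;
\item $\cC$ has an $(\alpha,r)$-routing labeling scheme of polylogarithmic length;
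\item the graphs of $\cC$ have $(\alpha,r)$-covers with polylogarithmically many forests;
\item $\pi(n)$ is polylogarithmic.
\end{enumerate}
More precisely, there is $c=c(\alpha,r)>0$ such that the optimal lengths in (i) and (ii) and the optimal number of forests in (iii) all lie between $\Omega(\pi(n)^c/\log^5n)-O(1)$ and $O(\pi(n)^{13}\log^{15}n)$.
\end{theorem}

Thus, in a hereditary class, polylogarithmic labels with some constant additive error yield polylogarithmic labels with additive error $2$. Likewise, any constant stretch can be improved to stretch $3$, and to $(1+\eps)d+2$. The theorem is false whenever $\alpha+r<3$ (Proposition~\ref{prop:sharp}). For \emph{monotone} classes, i.e., classes closed under subgraphs, this restriction disappears.

\begin{theorem}\label{thm:monotone}
Let $\cC$ be a monotone class and let $\alpha\ge1$, $r\ge0$ be any constants. If $\alpha=1$, then each of (i), (ii), (iii) holds if and only if the $n$-vertex graphs of $\cC$ have polylogarithmic treewidth. If $\alpha>1$, then each of them holds if and only if the largest clique minors of these graphs have polylogarithmic size.
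\end{theorem}

\section{Preliminaries}

\subsection{Basic notions}
Graphs are finite, simple, undirected, and unweighted. Logarithms are binary and $n\ge2$. A \emph{geodesic} is a shortest path, and $|P|$ is the number of edges of a path $P$. We write $B_G(v,R)$ for the ball of radius $R$ around $v$; a geodesic has at most $2R+1$ vertices in such a ball. Two vertex sets \emph{touch} if they intersect or are joined by an edge. The \emph{touching graph} of a family of sets has the sets as vertices and the touching pairs as edges. We denote the treewidth by $\tw$ and the $k\times k$ grid by $\Gamma_k$.

An \emph{induced model} of $H$ in $G$ is a family of disjoint nonempty connected \emph{branch sets} $B(x)\subseteq V(G)$, $x\in V(H)$, such that for $x\ne y$ the sets $B(x)$ and $B(y)$ touch exactly when $xy\in E(H)$. If one exists, $H$ is an \emph{induced minor} of $G$. Let $\|H\|=|V(H)|+|E(H)|$, and let $H^{(1)}$ be obtained from $H$ by subdividing every edge once. Every graph with at most $h$ vertices is an induced minor of $K_h^{(1)}$. Hence every graph with at most $\kappa(G)$ vertices is an induced minor of $G$.

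\begin{lemma}\label{lem:single}
Let $p$ be a vertex of degree two in $H$, with neighbors $a$ and $b$. In any induced model of $H$ we can reduce $B(p)$ to one vertex, by discarding some of its vertices and moving some to $B(b)$.
\end{lemma}

\begin{proof}
Take a shortest path in $G[B(p)]$ from a vertex with a neighbor in $B(a)$ to a vertex with a neighbor in $B(b)$. Only its first vertex has a neighbor in $B(a)$. Keep this vertex, move the rest of the path to $B(b)$, and discard what remains of $B(p)$.
\end{proof}

\subsection{Distance and routing labeling schemes}
A labeling scheme for a class $\cC$ assigns binary labels to the vertices of every $G\in\cC$ and has a decoder that depends only on $\cC$. Its \emph{length} $\ell(n)$ is the largest label length over the graphs with at most $n$ vertices. In an \emph{$(\alpha,r)$-distance labeling scheme}, the decoder maps the labels of $u$ and $v$ to a number between $d_G(u,v)$ and $\alpha d_G(u,v)+r$. It returns $\infty$ for vertices in different components; this convention costs only $O(\log n)$ bits.

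For routing we use the model of \cite{CLR}. The edges at each vertex $u$ are numbered by \emph{ports} $1,\dots,\deg(u)$. Given the labels of distinct vertices $u,v$ of one component, the decoder returns a port of $u$. In an \emph{$(\alpha,r)$-routing labeling scheme}, repeating this step leads from $u$ to $v$ along at most $\alpha d_G(u,v)+r$ edges. The route never repeats a vertex, since otherwise it would cycle forever. Our upper bounds hold for every numbering of the ports, and our lower bounds hold even if the scheme chooses the numbering.

\begin{lemma}\label{lem:forests}
If the graphs of $\cC$ with at most $n$ vertices have $(\alpha,r)$-covers with $\tau(n)$ forests, then $\cC$ has $(\alpha,r)$-distance and routing labeling schemes of length $O(\tau(n)\log^2n)$.
\end{lemma}

\begin{proof}
In each forest $T$, split every tree at a centroid and recurse, as in \cite{Peleg}. For each of the $O(\log n)$ centroids $c$ of subtrees containing it, a vertex $u$ stores the name of $c$, the distance $d_T(u,c)$, the port of $u$ towards $c$, and the port of $c$ towards $u$. The last centroid common to $u$ and $v$ lies on the $(u,v)$-path of $T$. Hence the two labels give $d_T(u,v)$ and the first port of this path. The distance decoder returns $\min_Td_T(u,v)$. The routing decoder takes a step in a forest attaining this minimum, which decreases the minimum by at least one.
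\end{proof}

\section{Related work}

\subsection{Distance and routing labeling schemes}
Gavoille, Peleg, P\'erennes, and Raz \cite{GPPR} gave exact labels of $O(w\log^2n)$ bits for treewidth $w$, and Dragan and Yan \cite{DY} gave $(1,0)$-covers with $O(w\log n)$ trees. Additive schemes and covers, the latter called collective tree spanners, are known for chordal graphs and several related classes \cite{GKKPP,DYL}. Stretch $1+\eps$ is achievable with polylogarithmic labels in planar graphs \cite{Thorup} and in minor-free graphs \cite{AG}. For $K_h$-minor-free graphs, spanning covers with $h^{O(1)}\eps^{-1}\log^2n$ forests are given in \cite{ES}. So the upper bounds in Theorem~\ref{thm:monotone} were known, and the new part is their converse.

The known lower bounds use specially designed graphs: weighted grids for exact distances \cite{GPPR,AGMW} and graphs of large girth for constant stretch \cite{TZ}. We use the same kinds of hard instances. Our task is to find them inside an arbitrary graph with large $\gamma$ or $\kappa$.

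The closest classification we know is due to Esperet, Harms, and Kupavskii \cite{EHK}. They characterize the monotone classes with constant-size randomized sketches for adjacency and for bounded distances, and they obtain partial results for approximate distances. For adjacency labels in hereditary classes, the long-conjectured characterization is false \cite{HH}.

\subsection{Induced minors}
Filtser, Karol, Le, and Lehner \cite{FKLL} proved that graphs excluding a fixed induced minor have balanced separators made of $\tilde O(\sqrt n)$ stars, which leads to labels of polynomial length with additive error $2$. Gartland and Lokshtanov conjectured that $O(1)$ stars suffice when the excluded graph is planar; see \cite{BC}. That statement would give polylogarithmic labels with additive error $2$ for bounded $\gamma$. Theorem~\ref{thm:main} needs a polynomial dependence on $\gamma$, and our proof does not use such separators. Chudnovsky, Codsi, E~S, and Lokshtanov \cite{CCEL} obtained coarse tree decompositions when both a grid and a biclique are excluded. They sample paths to get an induced subgraph of small degree, and Section~\ref{sec:helly} uses this idea as well.

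We rely on the following three results.

\begin{theorem}[Korhonen and Lokshtanov \cite{KL}]\label{thm:KL}
Let $X$ be a graph with $N\ge2$ vertices that does not have $H$ as an induced minor. Then there is a set of $O(\log N\cdot\sqrt{\|H\|\,|E(X)|})$ vertices whose removal leaves components with at most $2N/3$ vertices.
\end{theorem}

\begin{theorem}[Korhonen \cite{Kor}]\label{thm:Kor}
A graph $G$ with maximum degree $\Delta$ and $\gamma(G)<k$ has treewidth $O(k^{10}+2^{\Delta^5})$.
\end{theorem}

\begin{theorem}[Bonnet, Hodor, Korhonen, and Masa\v r\'ik \cite{BHKM}]\label{thm:BHKM}
There is a constant $a$ with the following property. Suppose that $\tw(G)=w\ge2$ and that the edges of $G$ are colored with two colors so that every monochromatic component has at most $b$ vertices. Then $G$ has an induced subgraph with maximum degree at most $6$ and treewidth at least $w/(b\log^aw)^2$.
\end{theorem}

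\section{Geodesics in graphs excluding an induced minor}\label{sec:geodesics}

In this section, $G$ has at most $n$ vertices and does not have $H$ as an induced minor. We reduce the construction of covers to finding one good vertex for a family of geodesics.

\begin{lemma}\label{lem:touch}
The touching graph of a family of connected sets of $G$ does not have $H^{(1)}$ as an induced minor.
\end{lemma}

\begin{proof}
Suppose it does. For a vertex $x$ of $H^{(1)}$, let $U_x$ be the union of the sets in its branch set. These unions are connected, and two of them touch exactly when the corresponding vertices are adjacent. For each subdividing vertex $e$, with neighbors $x$ and $y$, replace $U_e$ by the interior of a shortest path from $U_x$ to $U_y$ in $G[U_x\cup U_e\cup U_y]$. This interior is nonempty because $U_x$ and $U_y$ do not touch. It lies in $U_e\setminus(U_x\cup U_y)$ and touches both $U_x$ and $U_y$. We obtain an induced model of $H^{(1)}$ in $G$, and hence one of $H$, a contradiction.
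\end{proof}

A nonempty family $\cQ$ of paths is \emph{$\delta$-dense} if at least $\delta|\cQ|^2$ ordered pairs $(P,Q)\in\cQ^2$ touch, the pairs with $P=Q$ included. In the rest of this section,
\begin{equation}\label{eq:delta}
\delta=\frac{c_0}{\|H\|\log^4n}
\end{equation}
for a sufficiently small absolute constant $c_0>0$.

\begin{lemma}\label{lem:dense}
Every family $\cP$ of at most $n^2$ paths has $\delta$-dense subfamilies that together contain at least half of $\cP$ and such that paths in different subfamilies do not touch.
\end{lemma}

\begin{proof}
If a family $\cQ$ is not $\delta$-dense, then $|\cQ|\ge2$ and its touching graph has fewer than $\delta|\cQ|^2$ edges. By Lemma~\ref{lem:touch} and Theorem~\ref{thm:KL}, this graph has a balanced separator of size
\[
O\bigl(\log n\cdot\sqrt{\|H\|\delta}\,\bigr)\,|\cQ|\le\frac{|\cQ|}{8\log n}.
\]
Starting with $\cP$, discard such a separator and recurse on the components, stopping at $\delta$-dense families. There are at most $4\log n$ levels of splitting, and the families of one level are disjoint. So at most $|\cP|/2$ paths are discarded.
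\end{proof}

\begin{lemma}\label{lem:hub}
Let $\eps,r\ge0$ and $\beta>0$. Suppose that for every $\delta$-dense family $\cQ$ of geodesics, with union $U$, there is a vertex $c\in U$ such that at least $\beta|\cQ|$ members $P$ satisfy
\begin{equation}\label{eq:hub}
d_{G[U]}(c,P)\le(\eps|P|+r)/2 .
\end{equation}
Then $G$ has a $(1+\eps,r)$-cover with $O(\beta^{-1}\log n)$ forests.
\end{lemma}

\begin{proof}
Let $\cP$ contain one geodesic for each pair of distinct vertices in the same component. Apply Lemma~\ref{lem:dense} to $\cP$. For each subfamily obtained, take a shortest-path tree rooted at $c$ of the component of $c$ in $G[U]$. These trees are disjoint, so with the remaining vertices they form a spanning forest $T$. If a geodesic $P$ of a subfamily has ends $u,v$ and satisfies \eqref{eq:hub}, then
\[
d_T(u,v)\le d_{G[U]}(u,c)+d_{G[U]}(c,v)\le|P|+2d_{G[U]}(c,P)\le(1+\eps)|P|+r.
\]
Thus $T$ serves at least a $\beta/2$ fraction of $\cP$. Remove these geodesics and repeat. After $O(\beta^{-1}\log n)$ rounds none is left.
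\end{proof}

\begin{proposition}\label{prop:upstretch}
For every $0<\eps\le1$, the graph $G$ has a $(1+\eps,2)$-cover with $O(\eps^{-1}\|H\|\log^5n)$ forests.
\end{proposition}

\begin{proof}
Let $\cQ$ be a $\delta$-dense family of geodesics. At least half of its touching pairs $(P,Q)$ satisfy $|P|\le|Q|$. So some $P$ touches at least $\delta|\cQ|/2$ members $Q$ with $|Q|\ge|P|$. Partition the vertices of $P$ into at most $3/\eps$ subpaths of length at most $\eps|P|/2$. One subpath touches at least $\eps\delta|\cQ|/6$ of these members $Q$, and any vertex $c$ on it satisfies $d_{G[U]}(c,Q)\le\eps|Q|/2+1$ for all of them. Apply Lemma~\ref{lem:hub} with $\beta=\eps\delta/6$.
\end{proof}

\section{Geodesics in graphs excluding an induced grid minor}\label{sec:helly}

To remove the term $\eps d$, we need a single vertex that touches many geodesics of a dense family. The rows and columns of a grid show that such a vertex need not exist. We prove that induced grid minors are the only obstruction.

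\subsection{Graphs with small balls}
The minimal separating set in the next proof is inspired by an argument of Papasoglu \cite{Pap}.

\begin{lemma}\label{lem:balls}
Let $s\ge1$ be an integer. Suppose that in a graph $G'$ with $\gamma(G')<k$ every ball of radius $1$ has at most $3s$ vertices and every ball of radius $20s$ has at most $b=41s^2$ vertices. Then $\tw(G')=O(k^{11}s^5)$.
\end{lemma}

\begin{proof}
Let $Y$ be a smallest vertex set such that all components of $G'-Y$ have at most $b$ vertices. We claim that every ball of radius $10s$ contains at most $5s$ vertices of $Y$. Indeed, given $v$, there is $j\in\{10s+1,\dots,20s\}$ such that the set $S$ of vertices at distance exactly $j$ from $v$ has size at most $b/(10s)\le5s$. Put $Y'=(Y\setminus B_{G'}(v,j-1))\cup S$. Each component of $G'-Y'$ lies either in $B_{G'}(v,j-1)$ or in a component of $G'-Y$, so it has at most $b$ vertices. The minimality of $Y$ gives $|Y\cap B_{G'}(v,j-1)|\le|S|\le5s$.

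Color an edge red if it has an end in $Y$, and blue otherwise. Blue components have at most $b$ vertices. In a red component, the vertices of $Y$ are connected by steps of length at most two. If there were more than $5s$ of them, then $5s+1$ of them would lie in a ball of radius $10s$, contrary to the claim. Hence a red component has at most $5s\cdot3s\le b$ vertices.

Let $w=\tw(G')$; we may assume $w\ge2$. Theorems~\ref{thm:BHKM} and~\ref{thm:Kor} give $w/(b\log^aw)^2=O(k^{10})$. Therefore $w=O(k^{10}b^2\log^{2a}(kb))=O(k^{11}s^5)$.
\end{proof}

\subsection{A fractional Helly theorem}

\begin{theorem}\label{thm:helly}
Let $G$ have at most $n$ vertices and $\gamma(G)<k$. Let $0<\delta\le1$ and $s=\lceil\log(4n/\delta)\rceil$. For every $\delta$-dense family $\cQ$ of geodesics, some vertex of $G$ touches $\Omega(\delta k^{-11}s^{-8})\,|\cQ|$ members of $\cQ$.
\end{theorem}

\begin{proof}
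Let $R=20s$, $b=41s^2$, $m=\lceil Ck^{11}s^6/\delta\rceil$ for a large absolute constant $C$, and $\beta=1/(2mb)$. Suppose that every vertex touches at most $\beta|\cQ|$ members. Choose $P_1,\dots,P_m$ independently and uniformly from $\cQ$, and let $G'$ be the subgraph induced by their union. Below, sampled paths are distinguished by their indices.

We first bound the probability that some ball $B=B_{G'}(v,R)$ meets more than $s$ sampled paths. In that event there are distinct indices $i_0,\dots,i_s$ such that $v\in P_{i_0}$ and, for $1\le j\le s$, the path $P_{i_j}$ touches
\[
A_j=(P_{i_0}\cup\dots\cup P_{i_{j-1}})\cap B_G(v,R).
\]
Indeed, if the paths chosen so far do not cover the connected set $B$, then an uncovered vertex of $B$ is adjacent to a covered one, and we choose a path through it. If they cover $B$, we choose any further path that meets $B$.

The paths are geodesics, so $|A_j|\le s(2R+1)\le b$. For fixed $v$ and fixed indices, each of the $s+1$ conditions therefore has probability at most $b\beta$, conditionally on the earlier paths. The event has probability at most
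\[
n(mb\beta)^{s+1}=n2^{-s-1}\le\delta/8 .
\]

Let $X$ be the touching graph of the sample, on the vertex set $\{1,\dots,m\}$. Each pair is an edge with probability at least $\delta$. So, with probability at least $\delta/2$, the graph $X$ has at least $\frac\delta2\binom m2$ edges. Fix a sample for which this holds and every ball of radius $R$ in $G'$ meets at most $s$ paths.

The graph $G'$ satisfies the assumptions of Lemma~\ref{lem:balls}, so $\tw(G')=O(k^{11}s^5)$. In a tree decomposition of $G'$, replace each bag by the indices of the paths that meet it. Touching paths meet a common bag, so this is a tree decomposition of $X$. Each vertex lies on at most $s$ paths, whence $\tw(X)=O(k^{11}s^6)$. But $\tw(X)\ge|E(X)|/m\ge\delta(m-1)/4$, a contradiction for large $C$.
\end{proof}

\begin{proposition}\label{prop:upadd}
Every $n$-vertex graph $G$ has a $(1,2)$-cover with $O((\gamma(G)\log n)^{13})$ forests.
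\end{proposition}

\begin{proof}
Take $k=\gamma(G)+1$ and $H=\Gamma_k$. The density \eqref{eq:delta} satisfies $1/\delta=O(k^2\log^4n)$, so $s=O(\log n)$. Given a $\delta$-dense family of geodesics with union $U$, apply Theorem~\ref{thm:helly} to $G[U]$, in which they are still geodesics. This verifies the hypothesis of Lemma~\ref{lem:hub} with $\eps=0$, $r=2$, and $1/\beta=O(k^{13}\log^{12}n)$.
\end{proof}

\section{Lower bound for constant stretch}\label{sec:clique}

\begin{proposition}\label{prop:lowstretch}
Let $\cC$ be hereditary, let $\alpha\ge1$ and $r\ge0$ be constants, and let $g=4\lceil\alpha+r\rceil$. Every $(\alpha,r)$-distance or routing labeling scheme for $\cC$ has length $\ell(n)\ge\Omega(\kappa_\cC(n)^{1/(6g)}/\log^3n)-2$.
\end{proposition}

\begin{proof}
Fix $G\in\cC$ with at most $n$ vertices and $\kappa(G)=\kappa_\cC(n)$. Let $J=\lceil\log n\rceil+1$. For each $N\ge2$ there is an $N$-vertex graph $F$ with girth greater than $g$ and $\Omega(N^{1+1/g})$ edges \cite{Erdos}. Orient its edges arbitrarily.

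\smallskip\noindent\emph{The pattern.}
A \emph{gadget} has centers $x_1,\dots,x_J$. The centers $x_j$ and $x_{j+1}$ are joined by a path with three interior vertices, the middle one being the \emph{terminal} $t_j$. For every $j$ and every $v\in V(F)$ there is a pendant path $x_jp_{j,v}q_{j,v}$; we call $p_{j,v}$ a \emph{socket} of $x_j$. Let $H$ consist of $N+|E(F)|$ disjoint gadgets, together with a new path of length two between every two $q$-vertices.

The graph $H$ has $O(N^6J^2)$ vertices. We can thus choose $N=\Omega((\kappa(G)/J^2)^{1/6})$ so that $H$ is an induced minor of $G$; if this forces $N<2$, there is nothing to prove. Apply Lemma~\ref{lem:single} to the sockets, and in order along each path between consecutive centers. Then the sockets and the interior vertices of these paths are single vertices of $G$.

The \emph{body} of a gadget is the union of the branch sets of its centers and of the paths between them. Its \emph{width} is the maximum, over pairs of its sockets, of their distance in the subgraph induced by the body and these two sockets. Assign the $N$ gadgets of smallest width to the vertices of $F$, and let $\rho$ be the largest of these widths. Assign the other gadgets to the edges of $F$. In each of the latter, choose two sockets realizing its width, which is at least $\rho$.

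For $u\in V(F)$, let $C_u$ be induced by the body and all sockets of the gadget of $u$. In $C_u$, the terminal $t_j$ has degree two and separates the sockets of $x_1,\dots,x_j$ from the other sockets. Hence every terminal is within distance $\rho$ of every socket.

\smallskip\noindent\emph{Cables.}
Let $e=(u,v)$ be an edge of $F$ and let $1\le j\le J$. In $H$, go from the socket $p_{j,v}$ of the gadget of $u$ to one chosen socket of the gadget of $e$, through the body of that gadget to its other chosen socket, and then to the socket $p_{1,u}$ of the gadget of $v$. To pass between gadgets, use the two $q$-vertices and the path of length two joining them. The \emph{cable} $R_{e,j}$ is a shortest path between the first and the last socket within the union of the corresponding branch sets, the whole body of the gadget of $e$ included. It has length in $[\rho,n)$. Cables of different edges do not touch, and the interior of $R_{e,j}$ touches the graphs $C_w$ only at the two ends of the cable.

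Fewer than $J$ intervals $[2^i\rho,2^{i+1}\rho)$ cover $[\rho,n)$. So every edge $e$ has two cables, with indices $j_e<j'_e$, whose lengths lie in the same interval. Moreover, there are a number $L\ge\rho$ and a set $E'$ of at least $|E(F)|/J$ edges for which this interval is $[L,2L)$.

\smallskip\noindent\emph{Counting.}
Choose at most one of these two cables for each $e\in E'$. Let $G^*\in\cC$ be induced by the chosen cables and all the graphs $C_u$. For $e=(u,v)\in E'$, consider the query from the terminal $t_{j_e}$ of $C_u$ to the terminal $t_1$ of $C_v$. If a cable of $e$ is present, their distance is less than $2L+2\rho\le4L$, so the estimate or the route is shorter than $gL$. Conversely, a path between them that is shorter than $gL$ traverses fewer than $g$ cables. The corresponding edges form a trail from $u$ to $v$ in $F$. By the girth condition, this trail is the single edge $e$.

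For a distance scheme, choose for each $e\in E'$ either $R_{e,j_e}$ or no cable. The estimate for the query of $e$ reveals this choice. For a routing scheme, choose either $R_{e,j_e}$ or $R_{e,j'_e}$. The route stays in $C_u$ until it enters the chosen cable, and it does not return to its source $t_{j_e}$. Its first step therefore reveals the choice, once we know which of the two ports of the source leads towards $x_1$.

In both cases, the labels of fewer than $NJ$ terminals, with one extra bit each, distinguish $2^{|E'|}$ graphs. There are fewer than $2^{\ell(n)+1}$ labels, so $NJ(\ell(n)+2)\ge|E(F)|/J$. This gives $\ell(n)+2=\Omega(N^{1/g}/J^2)$, as required.
\end{proof}

\section{Lower bound for additive error}\label{sec:grid}

In this section, $G$ has at most $n$ vertices and $\gamma(G)\ge6k$. We set $q=\lfloor k/(6\lceil\log n\rceil)\rfloor$ and assume that $q\ge1$.

\subsection{Meshes}
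A \emph{mesh} in $G$ consists of a vertex $c_z$ for each $z\in V(\Gamma_k)$ and an induced $(c_z,c_{z'})$-path $\Pi_e$ of positive length for each edge $e=zz'$ of $\Gamma_k$, such that:
\begin{enumerate}[(M1)]
\item if $e$ and $f$ have no common end, then $\Pi_e$ and $\Pi_f$ do not touch;
\item if $e$ and $f$ are opposite edges at $z$, then $\Pi_e-c_z$ and $\Pi_f-c_z$ do not touch.
\end{enumerate}

\begin{lemma}\label{lem:mesh}
The graph $G$ contains a mesh.
\end{lemma}

\begin{proof}
Let $W$ have vertices $z^-,z^+$ for each vertex $z$ of $\Gamma_k$. Its edges are $z^-z^+$, and $z^+z'^-$ whenever $z'$ is the right or upper neighbor of $z$. For $z=(x,y)$, map $z^-$ to $(2x+y,y)$ and $z^+$ to $(2x+y+1,y)$. This shows that $W$ is a subgraph of $\Gamma_{3k}$, so $W^{(1)}$ is an induced subgraph of $\Gamma_{6k}$. Take an induced model of $W^{(1)}$ in $G$. By Lemma~\ref{lem:single}, we may assume that the vertex subdividing $z^-z^+$ has a branch set $\{c_z\}$.

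For $e=zz'$ as above, let $\Pi_e$ be a shortest $(c_z,c_{z'})$-path whose interior lies in the branch sets of $z^+$, of $z'^-$, and of the vertex between them. Property (M1) holds because the model is induced. So does (M2), since one of two opposite edges at $z$ uses $z^-$ and the other uses $z^+$.
\end{proof}

Fix a mesh. For a subgraph $S$ of $\Gamma_k$, let $G_S$ be the subgraph of $G$ induced by the paths $\Pi_e$, $e\in E(S)$. The \emph{weight} of $S$ is $\sum_{e\in E(S)}|\Pi_e|$. If $S$ is connected, its weight bounds the distance in $G_S$ between any two vertices $c_z$, $z\in V(S)$.

A vertex is \emph{straight} in $S$ if exactly two edges of $S$ are incident with it and these edges are opposite. Properties (M1) and (M2) allow us to \emph{cut at straight vertices}. Namely, let $S$ be the union of edge-disjoint subgraphs $S_1,S_2$ without isolated vertices, whose common vertices $z$ are all straight in $S$. Then $G_S=G_{S_1}\cup G_{S_2}$, the two graphs share only the corresponding vertices $c_z$, and each such $c_z$ has exactly one neighbor in each of them. In particular, if $S$ is a segment of a row or a column, then $G_S$ is a path whose length is the weight of $S$.

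\begin{lemma}\label{lem:uniform}
After possibly exchanging the two coordinates, there are a number $\theta\ge k/2$, columns $x_1<\dots<x_q$, and rows $y_{-q}<\dots<y_{-1}<y^-<y^+<y_1<\dots<y_q$ such that:
\begin{enumerate}[(a)]
\item each of these columns has weight at most $\theta$ between $y_{-q}$ and $y_q$, and each of these rows has weight at most $\theta$ between $x_1$ and $x_q$;
\item the \emph{core} of each of these columns, i.e., its segment between $y^-$ and $y^+$, has weight at least $\theta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X,Y\subseteq\{1,\dots,k\}$, the \emph{lines} of $(X,Y)$ are the segments $\{x\}\times[\min Y,\max Y]$ for $x\in X$ and $[\min X,\max X]\times\{y\}$ for $y\in Y$. For $2\le j\le k$, let $f(j)$ be the minimum, over $|X|=|Y|=j$, of the largest weight of a line. Then $j-1\le f(j)<n$. Consider the values $f(k-3qi)$ for $0\le i\le\lceil\log n\rceil$. They cannot more than halve at every step. So there is $j$ with $j-3q\ge k/2$ and $f(j-3q)\ge f(j)/2$.

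Let $\theta=f(j)\ge k/2$ be attained by $(X,Y)$. Obtain $X'$ and $Y'$ by removing the $q$ smallest and the $q$ largest elements of each set. Call a line of $(X',Y')$ \emph{heavy} if its weight is at least $\theta/2$. If fewer than $q$ rows and fewer than $q$ columns were heavy, then removing $q$ suitable rows and $q$ suitable columns would give $f(j-3q)<\theta/2$. By symmetry, we may assume that $q$ columns are heavy. Take these columns, the rows $y^-=\min Y'$ and $y^+=\max Y'$, and the rows of $Y\setminus Y'$.
\end{proof}

\subsection{Simulation of weighted grids}

\begin{lemma}\label{lem:sim}
Let $t\ge2$ and $p\ge1$ be integers with $2t^2(2p+1)\le q$. Let $D$ be a subgraph of $\Gamma_t$ without isolated vertices, with weights $\omega:E(D)\to[0,p]$. Then $G$ has an induced subgraph that is a union of connected graphs $T_v$, $v\in V(D)$, and $R_e$, $e\in E(D)$, such that:
\begin{enumerate}[(S1)]
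\item if $v$ is an end of $e$, then $R_e$ and $T_v$ share one vertex, called a \emph{junction}, which has exactly one neighbor in each of them; the graphs are otherwise disjoint;
\item any two junctions of $T_v$ are at distance at most $5\theta$ in $T_v$;
\item the distance in $R_e$ between its two junctions lies in $[\omega(e)\theta,(\omega(e)+6)\theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{An order on the edges.}
Consider an edge of $\Gamma_t$ from $(x,y)$ to $(x',y')\in\{(x+1,y),(x,y+1)\}$. Its \emph{stage} is $x+y$ and its \emph{key} is $x+x'$. List the edges stage by stage, by increasing key in even stages and by decreasing key in odd stages. A vertex $(x,y)$ is even or odd according to the parity of $x+y$. Its edges lie in the stages $x+y-1$ and $x+y$, with keys in $\{2x-1,2x\}$ and $\{2x,2x+1\}$, respectively.

We claim that, for two distinct vertices of the same parity, the edges at one of them lie in an interval of the list that contains no edge at the other. If the sums $x+y$ differ, the two vertices use disjoint pairs of consecutive stages. If the sums are equal, the two vertices appear in one order in the first stage and in the opposite order in the second. This proves the claim.

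Let the \emph{span} $\operatorname{sp}(v)<2t^2$ be the number of entries in the smallest interval of the list containing all edges of $\Gamma_t$ at $v$. Following the list, give each edge its own block of $2p+1$ consecutive columns among $x_1,\dots,x_q$.

\smallskip\noindent\emph{The graphs $R_e$.}
Number the columns in the block of $e$ by $1,\dots,2p+1$. For $1\le i\le p$, define a path $S^i$ of $\Gamma_k$ as follows. It starts at the top of the core of column $1$, descends to row $y_{-1}$, moves to column $2$, climbs to row $y_1$, moves to column $3$, and so on, until it has climbed column $2i$. It then follows row $y_1$ to column $2p+1$ and descends to the bottom of the core of that column. Let $\lambda_i$ be the distance in $G_{S^i}$ between the vertices corresponding to the two ends.

Cutting at the ends of the cores gives $\lambda_i\ge i\theta$. Also $\lambda_1\le5\theta$. The paths $S^i$ and $S^{i+1}$ agree up to the top of the core of column $2i$, which is straight in both. The rest of $S^{i+1}$ lies in four columns and two rows, so $\lambda_{i+1}\le\lambda_i+6\theta$. For the least $i$ with $\lambda_i\ge\omega(e)\theta$, we therefore have $\lambda_i\le(\omega(e)+6)\theta$. Put $S_e=S^i$ and $R_e=G_{S_e}$.

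\smallskip\noindent\emph{The graphs $T_v$.}
Let $v$ be even. For each edge $e$ of $D$ at $v$, take the vertical segment from the top end of $S_e$ up to row $y_{1+\operatorname{sp}(v)}$. Join these segments along that row to form a comb $S_v$. For odd $v$, do the same downwards from the bottom ends of the paths $S_e$, using row $y_{-1-\operatorname{sp}(v)}$. Put $T_v=G_{S_v}$. A comb has weight at most $5\theta$, which gives (S2).

By the claim, two combs on the same side either have disjoint horizontal ranges, or one lies between two consecutive teeth of the other and has smaller span. So the combs are disjoint. A comb meets the paths $S_e$ only at the ends of its teeth, because $S_e$ avoids row $y_1$ in its first column and row $y_{-1}$ in its last column. These common vertices are straight in the union of all combs and paths. Cutting at them gives (S1).
\end{proof}

\subsection{The hard instances}
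Let $m\ge2$, $t=2m+1$, and $M=5m^2$. Given signs $\sigma(x,y)\in\{-1,1\}$ for $1\le x,y\le m$, put $\sigma(0,y)=0$. We define a weighted subgraph $D_\sigma$ of $\Gamma_t$, with the columns numbered from $-m$ to $m$.
\begin{itemize}
\item For $1\le y\le m$, it contains the whole row $y$. The edges to the left of column $0$ have weight $5y$. For $x\ge1$, the edge between columns $x-1$ and $x$ has weight $5y+\sigma(x,y)-\sigma(x-1,y)$.
\item In each column $x\ne0$, it contains the vertical edges between rows $1$ and $m$. They have weight $M$.
\item For $1\le x\le m$, it contains an \emph{arch} going from $(-x,m)$ up to $(-x,m+x)$, across to $(x,m+x)$, and down to $(x,m)$. The first and last edges of the arch have weight $M$, and the others have weight $0$.
\end{itemize}
Let $a_y=(0,y)$, $b_x=(0,m+x)$, and $L(x,y)=5xy+(m+1-y)M$. The vertex $a_y$ has just two edges, a left one and a right one.

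\begin{lemma}\label{lem:hard}
The minimum weight of a walk from $a_y$ to $b_x$ is $L(x,y)$ among walks starting to the left, and $L(x,y)+\sigma(x,y)$ among walks starting to the right. Both minima are attained by paths.
\end{lemma}

\begin{proof}
These values are attained by following row $y$ to column $-x$ or $x$, climbing that column, and entering the arch. A walk that descends a vertical edge of weight $M$ uses at least $m+3-y$ such edges, so its weight is at least $L(x,y)+M$.

Any other walk stays in rows $\ge y$ and enters only the arch of $b_x$. If it enters from column $x$, it crosses all the gaps between columns $0$ and $x$. In each gap the weights increase with the row, so the walk has weight at least $L(x,y)+\sigma(x,y)$. Similarly, if it enters from column $-x$, it has weight at least $L(x,y)$. If it starts on the side opposite to the one from which it enters the arch, its first edge adds at least $3$ to these bounds.
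\end{proof}

\begin{proposition}\label{prop:lowadd}
Let $\cC$ be hereditary, let $k=\lfloor\gamma_\cC(n)/6\rfloor$, and let $0\le r\le k/2$. Every $(1,r)$-distance or routing labeling scheme for $\cC$ has length $\ell(n)\ge\Omega((k/\log n)^{1/6})-O(1)$.
\end{proposition}

\begin{proof}
Fix $G\in\cC$ with at most $n$ vertices and $\gamma(G)\ge6k$. We may assume that $q$ exceeds a large constant. Put $Z=12t^2$ and $p=ZM$, and choose $m=\Omega(q^{1/6})$ so that $2t^2(2p+1)\le q$. Apply Lemma~\ref{lem:sim} to $D_\sigma$ with all weights multiplied by $Z$, and let $G_\sigma\in\cC$ be the resulting graph. The number $\theta$ does not depend on $\sigma$. Let $a_y^*$ be the junction between $T_{a_y}$ and the graph $R_e$ of the left edge at $a_y$. It has degree two. Let $b_x^*$ be any junction of $T_{b_x}$.

A path from $a_y^*$ to $b_x^*$ traverses a sequence of graphs $R_e$ from junction to junction, and these edges form a walk from $a_y$ to $b_x$ in $D_\sigma$. The first step of the path determines whether the walk starts to the left or to the right. By (S3), the length of the path is at least $Z\theta$ times the weight of the walk. Conversely, by (S2) and (S3), a path of weight $\mu$ from $a_y$ to $b_x$ gives $d_{G_\sigma}(a_y^*,b_x^*)\le Z\theta\mu+11t^2\theta$.

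Since $r\le\theta$, we have $11t^2\theta+r<Z\theta$. By Lemma~\ref{lem:hard}, the estimate, or the length of the route, is therefore less than
\[
Z\theta\bigl(L(x,y)+\min\{0,\sigma(x,y)\}+1\bigr).
\]
Consequently, the estimate is less than $Z\theta L(x,y)$ exactly when $\sigma(x,y)=-1$. Likewise, the route starts to the right exactly when $\sigma(x,y)=-1$.

Thus $\sigma$ is determined by the labels of the $2m$ vertices $a_y^*,b_x^*$, together with one bit for each $a_y^*$ that tells which port leads to the left. It follows that $2m(\ell(n)+1)+m\ge m^2$.
\end{proof}

\section{Hereditary and monotone classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds on the label lengths are Propositions~\ref{prop:lowstretch} and~\ref{prop:lowadd}. (If $r>k/2$ in the latter, then $\gamma_\cC(n)=O(1)$ and the bound is trivial.) By Lemma~\ref{lem:forests}, they imply the lower bound on the number of forests.

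For the upper bounds, it suffices by the same lemma to construct covers. If $\alpha=1$, then $r\ge2$ and Proposition~\ref{prop:upadd} applies. If $\alpha>1$, apply Proposition~\ref{prop:upstretch} with $H=K_h^{(1)}$, $h=\kappa(G)+1$, and $\eps=\frac12\min\{1,\alpha-1\}$. We obtain $O(\kappa(G)^2\log^5n)$ forests. Two vertices at distance $d\ge1$ are at distance at most $d+\lfloor\eps d\rfloor+2$ in one of them. Since $\lfloor\eps d\rfloor\le(\alpha-1)(d-1)$ and $2\le\alpha-1+r$, this is at most $\alpha d+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
If $H$ is a minor of $G$, then it is an induced minor of a subgraph of $G$. By the polynomial grid theorem \cite{CC}, a graph of treewidth $w$ has a grid minor of side $w^{\Omega(1)}$. Also, $K_{h^2}$ contains $K_h^{(1)}$ as a subgraph. In a monotone class, the treewidth is therefore bounded by a polynomial in $\gamma_\cC$, and the size of clique minors by a polynomial in $\kappa_\cC$. Propositions~\ref{prop:lowstretch} and~\ref{prop:lowadd} do not assume $\alpha+r\ge3$, so they show that the stated conditions are necessary.

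Conversely, treewidth $w$ gives a $(1,0)$-cover with $O((w+1)\log n)$ forests \cite{DY}. Now let $\alpha>1$ and suppose that $G$ has no $K_h$ minor, where $h\ge4$. Put $\eps=\frac12\min\{1,\alpha-1\}$ and replace every edge by a path of length $\lceil2/\eps\rceil$. The new graph has no $K_h$ minor, so Proposition~\ref{prop:upstretch} gives it a $(1+\eps,2)$-cover with $O(h^2\log^5n)$ forests. From each forest, keep the edges of $G$ whose whole path it contains. Two vertices at distance $d\ge1$ in $G$ are then at distance at most $(1+\eps)d+\eps\le\alpha d$ in one of the resulting forests. Lemma~\ref{lem:forests} gives the labels.
\end{proof}

Finally, the restriction on $\alpha+r$ in Theorem~\ref{thm:main} cannot be relaxed.

\begin{proposition}\label{prop:sharp}
There is a hereditary class with bounded $\gamma$ and $\kappa$ for which every $(\alpha,r)$-distance labeling scheme with $\alpha+r<3$ has length $\Omega(\sqrt n)$.
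\end{proposition}

\begin{proof}
Take the bipartite complements of the bipartite graphs without $4$-cycles. An induced matching with four edges would give a $4$-cycle in the bipartite complement. So these graphs exclude this matching as an induced subgraph, and hence as an induced minor. Thus $\gamma$ and $\kappa$ are bounded.

The subgraphs of the incidence graph of a projective plane yield $2^{\Omega(n^{3/2})}$ members of the class with a common bipartition and at most $n$ vertices. Two vertices on opposite sides are at distance $1$ or at least $3$. If $\alpha+r<3$, the labels therefore determine the graph, and $n(\ell(n)+1)=\Omega(n^{3/2})$.
\end{proof}

\section{Conclusion}

We characterized the hereditary classes with polylogarithmic distance and routing labels for all guarantees with $\alpha+r\ge3$, and the monotone classes for all guarantees. In each case, short labels can be obtained by applying Peleg's scheme to a few spanning forests.

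Median graphs do not form a hereditary class, so our theorems do not address the questions about them raised in \cite{CLR}. They do show that the scheme of \cite{CLR} has no hereditary extension, even an approximate one.

\begin{example}
The Cartesian product of two stars $K_{1,h}$ is a cube-free median graph with $(h+1)^2$ vertices. Deleting its center leaves $K_{h,h}^{(1)}$, which has $K_h^{(1)}$ as an induced minor. By Proposition~\ref{prop:lowstretch}, every hereditary class containing the cube-free median graphs needs labels of length $n^{\Omega(1)}$ for each constant stretch.
\end{example}

Our exponents are far from matching. For exact labels, the bound $\Omega(\sqrt n)$ for graphs of bounded degree \cite{GPPR} suggests the following target.

\begin{question}
Does every monotone class whose $n$-vertex graphs reach treewidth $w$ need exact distance labels of length $\Omega(\sqrt w/\log^{O(1)}n)$?
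\end{question}

In the range $\alpha+r<3$, a distance scheme for a class of bipartite graphs also decides adjacency. One may still hope to separate the two difficulties.

\begin{question}
Is there a characterization of the hereditary classes with exact polylogarithmic distance labels in terms of $\gamma_\cC$ and the adjacency labels of suitable auxiliary classes?
\end{question}

\section{Glossary}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.27\linewidth}p{0.66\linewidth}}
\hline
\textbf{Term} & \textbf{Meaning}\\
\hline
$(\alpha,r)$-cover & Spanning forests, one of which gives each pair at distance $d$ a distance at most $\alpha d+r$.\\
$\delta$-dense family & At least a $\delta$ fraction of its ordered pairs touch.\\
$\gamma(G)$ & Largest $k$ such that $\Gamma_k$ is an induced minor of $G$.\\
$\kappa(G)$ & Largest $h$ such that $K_h^{(1)}$ is an induced minor of $G$.\\
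Hereditary class & Class closed under induced subgraphs.\\
Mesh & Paths of $G$ indexed by the edges of $\Gamma_k$ and satisfying (M1), (M2).\\
Monotone class & Class closed under subgraphs.\\
Straight vertex & Vertex of a grid subgraph with exactly two edges, which are opposite.\\
Touching sets & Sets that intersect or are joined by an edge.\\
\hline
\end{tabular}
\end{center}

\end{document}
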